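\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Critical stability index for the linewidth scaling law in molecular aggregates with L\'evy disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The half-width at half-maximum (HWHM) of the absorption spectrum of a chain with weak $\alpha$-stable disorder of strength $\sigma$ is believed to scale as $\sigma^{2\alpha/(1+\alpha)}$. We prove this law for $\alpha_c<\alpha<1$ and disprove it for $0<\alpha<\alpha_c$, where $\alpha_c=(\sqrt{41}-5)/8\approx0.175$. Below $\alpha_c$, at arbitrarily weak disorder, the tallest peak lies at the centre of the exciton band and the HWHM is proportional to $\sigma$. We obtain the exact limiting line shapes in both regimes. We also prove that for every $\alpha<1$ the J band is blue-shifted, with a limiting fraction $\alpha/(1+\alpha)$ of the oscillator strength below the band edge.
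\end{abstract}

\vspace{0.5em}

\noindent The Letter~\cite{prl10} proposed the law HWHM $\sim J(\sigma/J)^{2\alpha/(1+\alpha)}$ for a Frenkel exciton chain with $\alpha$-stable site disorder. It also reported deviations for $\alpha<1$, caused by outliers which cut the chain into segments. The Comment~\cite{comment} and the subsequent response~\cite{response} argued that the law already accounts for the outliers and is universal. The Reply~\cite{reply} placed the deviations at larger $\sigma$, and Ref.~\cite{moebius} mapped the regimes numerically. Both sides thus expect the law to hold at weak disorder, although Ref.~\cite{response} warns, with the example of $\alpha=0.1$, that at very low $\alpha$ the band splits into peaks and the HWHM no longer characterises it well. These conclusions rest on scaling estimates and simulations. Below we determine the weak-disorder behaviour rigorously for all $\alpha<1$, apart from the width at one critical index.

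We consider a ring of $N$ molecules with the Hamiltonian $H=H_0+\operatorname{diag}(\epsilon_n)$, where $(H_0\psi)_n=-J(\psi_{n-1}+\psi_{n+1})$, and set $J=1$. The site energies are independent, with $\E e^{it\epsilon_n}=e^{-|\sigma t|^\alpha}$ and $0<\alpha<1$. The absorption spectrum is the probability density
\[
A(E)=\frac1N\,\E\sum_\nu\Big|\sum_n\psi_\nu(n)\Big|^2\delta(E-E_\nu)\ ,
\]
where $E_\nu$ and $\psi_\nu$ are the eigenvalues and normalised eigenstates of $H$. By its HWHM we mean half the total length of the set $\{E: A(E)\ge\frac12\max A\}$, which for a single peak is the usual definition. All limits are taken as $\sigma\to0$ at fixed $\alpha$, and they are uniform in $N\ge1/\sigma$. We write
\[
h=\sigma^{\alpha/(1+\alpha)}\ ,\qquad w=h^2\ ,\qquad \beta=\frac{1+\alpha}2\ ,\qquad \omega=\frac{\pi\alpha}{1+\alpha}\ .
\]
Thus $1/h$ is the conventional localisation length $N^*$, $w$ is the conventional width, and $\sigma^\alpha=h^{1+\alpha}=w^\beta$.

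We prove the following three statements.
\begin{enumerate}
\item \emph{The J band is universal for every $\alpha<1$.} Uniformly for bounded $x$,
\begin{equation}
wA(-2+wx)\ \to\ F(x)=\frac1\pi\,\E\,\frac{\Lambda\sin\omega}{(x-\Lambda\cos\omega)^2+\Lambda^2\sin^2\omega}\ .
\label{eq:F}
\end{equation}
The positive random variable $\Lambda$ is defined by $\E e^{-s\Lambda}=\E e^{-s^\beta Y}$, where $Y=\int L_1(y)^\alpha dy$ and $L_s(y)$ is the occupation density up to time $s$ of Brownian motion with generator $d^2/dy^2$. All maxima of $F$ lie at $x>0$, and $\int_{-\infty}^{-2}A(E)\,dE\to\alpha/(1+\alpha)$.

\item \emph{The scaling law holds for $\alpha_c<\alpha<1$.} The convergence in Eq.~\eqref{eq:F} is then uniform on the whole real line, and
\[
\text{HWHM}/\sigma^{2\alpha/(1+\alpha)}\ \to\ \text{HWHM of }F\ \in(0,\infty)\ .
\]

\item \emph{The scaling law fails for $0<\alpha<\alpha_c$.} Uniformly for bounded $u$,
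\begin{equation}
\sigma^{1-4\alpha}A(\sigma u)\ \to\ P(u)=\frac{\Gamma(1+\alpha)^2}{\pi\,\Gamma(1-\alpha)^2}\sum_{q=1,3,5,\dots}\int_0^\infty\cos(qut)\,t^{-2\alpha}e^{-qt^\alpha}dt\ .
\label{eq:P}
\end{equation}
Moreover, $\sigma^{1-4\alpha}\max A\to P(0)$, the spectrum reaches half of its maximum only within $O(\sigma)$ of $E=0$, and
\[
\text{HWHM}/\sigma\ \to\ u_\alpha\ ,
\]
where $u_\alpha$ is the unique positive solution of $P(u)=P(0)/2$.
\end{enumerate}

The origin of $\alpha_c$ is simple. A molecule has two neighbours with energies of order $1/\sigma$ with probability of order $\sigma^{4\alpha}$. It then carries a level of width $\sigma$, which gives a peak of height $\sigma^{4\alpha-1}$. The ratio of this height to that of the J band is
\begin{equation}
w\,\sigma^{4\alpha-1}=\sigma^{(4\alpha^2+5\alpha-1)/(1+\alpha)}\ ,
\label{eq:ratio}
\end{equation}
and $\alpha_c$ is the positive zero of the exponent. Most of the work goes into showing that no other configuration produces a peak of larger order.

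The closest exact line shapes are those of Halperin for Gaussian white noise~\cite{halperin} and of Lloyd for Lorentzian disorder~\cite{lloyd}. Our starting point, in Sec.~\ref{sec:absorb}, is Lloyd's averaging argument. For heavy-tailed potentials, Lyapunov exponents were studied in Ref.~\cite{texier}, and smoothness of the density of states was recently proved at strong disorder~\cite{disertori}. The functional $Y$, which enters in Sec.~\ref{sec:Jband}, is known from random walks in stable sceneries~\cite{kesten}. Segment peaks go back to chains with infinitely heavy impurities~\cite{domb}. For the present model they were identified, and the blue shift was observed, in Refs.~\cite{prl10,moebius}. To our knowledge, the limits~\eqref{eq:F} and~\eqref{eq:P} and the critical index are new. The main estimate is derived in Sec.~\ref{sec:bound}, and it is applied on the two sides of $\alpha_c$ in Secs.~\ref{sec:above} and~\ref{sec:below}.

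Throughout, $\sigma$ is sufficiently small. The positive constants $C$ and $c$ depend only on $\alpha$ and on any parameters shown as subscripts.

\section{L\'evy disorder as a random absorbing potential}
\label{sec:absorb}

Let $\xi_n$ be independent positive stable variables, $\E e^{-s\xi}=e^{-s^\alpha}$ for $\Re s\ge0$, and let $\eta_n=\sigma\xi_n$. A sum of $n$ such variables has the law of $n^{1/\alpha}\xi$, and $\Prob(\xi>y)\sim y^{-\alpha}/\Gamma(1-\alpha)$ as $y\to\infty$~\cite{feller}. For all $y>0$,
\begin{equation}
\Prob(\xi>y)\le Cy^{-\alpha}\ ,\qquad \E[\xi;\,\xi\le y]\le Cy^{1-\alpha}\ ,\qquad \Prob(\xi<y)\le e^{-cy^{-\alpha}}\ .
\label{eq:stable}
\end{equation}
The last bound follows from the tail asymptotics for large $y$, and from $\Prob(\xi<y)\le e\,\E e^{-\xi/y}$ for small $y$. In particular, $1/\xi$ has all moments.

Since $e^{-|\sigma t|^\alpha}=\E e^{-|t|\eta_n}$, we can generate $\epsilon_n$ as a Lorentzian variable of random half-width $\eta_n$. For $\Im z>0$ the resolvent $(H-z)^{-1}$ is bounded and analytic in each $\epsilon_n$ in the lower half-plane. Averaging over the Lorentzians therefore replaces $\epsilon_n$ by $-i\eta_n$~\cite{lloyd}. By translation invariance,
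\begin{equation}
\chi(z):=\int\frac{A(E)\,dE}{E-z}=\E\phi_0\ ,\qquad\text{where}\quad (H_0-z-i\eta)\phi=\one
\label{eq:phi}
\end{equation}
and $\one$ is the vector of ones. The inverse of the matrix in Eq.~\eqref{eq:phi} has norm at most $1/\min_n\eta_n$, which has all moments. Hence Eq.~\eqref{eq:phi} extends continuously to real $z$, and $A=\Im\chi/\pi$ is a continuous function.

Let $(\nabla\phi)_n=\phi_{n+1}-\phi_n$, and let $\Delta=-H_0-2$ be the lattice Laplacian. Multiplying Eq.~\eqref{eq:phi} by $\bar\phi$ and averaging, we obtain
\begin{equation}
\E(\eta_0+\Im z)|\phi_0|^2=\Im\chi\ ,\qquad \E|(\nabla\phi)_0|^2=(2+\Re z)\,\E|\phi_0|^2+\Re\chi\ .
\label{eq:balance}
\end{equation}
The matrix is symmetric, so $\chi'(z)=\E\phi_0^2$. For real $E$ outside the band, the Hermitian part $H_0-E$ is definite, which gives
\begin{equation}
|\chi(E)|\le\frac1{|E|-2}\ ,\qquad |E|>2\ .
\label{eq:outside}
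\end{equation}

\section{Universality of the J band}
\label{sec:Jband}

We first find the limit of $g(\zeta)=w\chi(-2+w\zeta)$ for $\Im\zeta>0$. Let $\ell_n(t)$ be the time spent at site $n$ up to time $t$ by the random walk with generator $\Delta$. For $\Re\zeta<0$, the Feynman--Kac formula and the average over $\eta$ give
\begin{equation}
g(\zeta)=\int_0^\infty e^{\zeta s}\,\E\exp\Big(-e^{-i\pi\alpha/2}\sigma^\alpha\sum_n\ell_n(s/w)^\alpha\Big)\,ds\ .
\label{eq:FK}
\end{equation}
Because $Nh\to\infty$, the probability that the walk visits the whole ring by the time $s/w$ tends to zero. We can therefore place it on $\mathbb Z$.

Brownian motion observed with the clock $h\sum_nL_s(nh)$ is a random walk on $h\mathbb Z$ with jump rate $h^{-2}$ in each direction~\cite{stone}. Thus we may take $\ell_n(s/w)=L_{s_h}(nh)/h$, where $s_h$ is the Brownian time at which this clock reads $s$. The local time is jointly continuous and has compact support in space. Hence $s_h\to s$ and, almost surely,
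\[
\sigma^\alpha\sum_n\ell_n(s/w)^\alpha=h\sum_nL_{s_h}(nh)^\alpha\ \to\ \int L_s(y)^\alpha dy\ .
\]
By Brownian scaling, the limit has the law of $s^\beta Y$. Take $\Lambda=Y^{1/\beta}\xi'$, with $\xi'$ an independent positive stable variable of index $\beta<1$. Since $\omega\beta=\pi\alpha/2$ and $\omega<\pi/2$, dominated convergence in Eq.~\eqref{eq:FK} yields
\begin{equation}
g(\zeta)\ \to\ \int_0^\infty e^{\zeta s}\,\E\exp(-e^{-i\omega}s\Lambda)\,ds=\E\,\frac1{e^{-i\omega}\Lambda-\zeta}\ .
\label{eq:glimit}
\end{equation}
As $|g|\le1/\Im\zeta$, Vitali's theorem extends this to locally uniform convergence in the upper half-plane. The limit is the Stieltjes transform of the probability density $F$. Therefore the rescaled spectrum converges weakly to $F$.

All negative moments of $\Lambda$ are finite, because $Y\ge(\sup_yL_1(y))^{\alpha-1}$ and $\sup_yL_1(y)$ has all moments~\cite{barlow}. Thus $F$ is smooth and vanishes at infinity. By Eq.~\eqref{eq:glimit}, it is real analytic for $x\ne0$. Each Lorentzian in Eq.~\eqref{eq:F} is centred at a positive point and has the weight $\omega/\pi$ on the negative axis. It follows that $F'(x)>0$ for $x\le0$, which is the blue shift, and that $\int_{-\infty}^0F=\alpha/(1+\alpha)$.

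Weak convergence does not control peak heights, so we need an estimate up to the real axis. We claim that for $X\ge1$ and $z=\pm2+w(x+iy)$, with $|x|\le X$ and $0<y\le1$,
\begin{equation}
U^2:=\E|\phi_0|^2\le C_X\,w^{-2}\ln^{2/\alpha}(2/y)\ .
\label{eq:window}
\end{equation}
We give the proof for the lower edge. For the upper edge it is the same, with $\phi_{n+1}+\phi_n$ in place of $(\nabla\phi)_n$.

We begin with a deterministic bound of the Combes--Thomas type~\cite{combes}. Let $\theta_n=e^{-\gamma\operatorname{dist}(n,0)}$ with $0<\gamma\le h$, and put $v=\theta\phi$ and $e^{\gamma_n}=\theta_{n+1}/\theta_n$. Summation by parts gives
\[
-\sum_n\theta_n^2\bar\phi_n(\Delta\phi)_n=\|\nabla v\|^2-2\sum_n(\cosh\gamma_n-1)\Re(\bar v_nv_{n+1})+2i\sum_n\sinh\gamma_n\,\Im\big(\bar v_n(\nabla v)_n\big)\ .
\]
Multiplying Eq.~\eqref{eq:phi} by $\theta^2\bar\phi$ and taking the real and imaginary parts, we therefore get
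\[
\|\nabla v\|^2\le(Xw+C\gamma^2)\|v\|^2+\|\theta\|\|v\|\ ,\qquad wy\|v\|^2\le C\gamma\|v\|\|\nabla v\|+\|\theta\|\|v\|\ .
\]
If $\|v\|>2\|\theta\|/(wy)$, the first inequality gives $\|\nabla v\|\le C_Xh\|v\|$, and the second then gives $wy\le C_X\gamma h$. This is impossible for $\gamma=c_Xyh$ with $c_X$ small enough. Since $\|\theta\|^2\le C/\gamma$, we conclude that on the block $I=\{0,\dots,n-1\}$ with $n=\lfloor1/(2h\sqrt X)\rfloor$,
\begin{equation}
\frac1n\sum_{l\in I}|\phi_l|^2\le C_X\,w^{-2}y^{-3}\ .
\label{eq:CT}
\end{equation}

Now let $t\ge1$. By Eq.~\eqref{eq:stable}, with probability at least $1-e^{-c_Xt^\alpha}$ the block contains a site $j$ with $\eta_j\ge h/t$. In that case, comparing each $\phi_l$ with $\phi_j$ shows that
\[
\frac1n\sum_{l\in I}|\phi_l|^2\le\frac{2t}h\sum_{l\in I}\eta_l|\phi_l|^2+2n\sum_{l\in I}|(\nabla\phi)_l|^2\ .
\]
Otherwise we use Eq.~\eqref{eq:CT}. Averaging, with the help of Eq.~\eqref{eq:balance} and $|\chi|\le U$, gives
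\[
U^2\le2n^2Xw\,U^2+CtU/w+C_X\,w^{-2}y^{-3}e^{-c_Xt^\alpha}\ .
\]
Here $2n^2Xw\le1/2$, and the choice $t=C_X\ln^{1/\alpha}(2/y)$ proves Eq.~\eqref{eq:window}.

Since $|\chi'|\le U^2$, integration in $y$ gives
\begin{equation}
w\,\big|\chi(\pm2+wx+iwy)-\chi(\pm2+wx)\big|\le C_X\,y\ln^{2/\alpha}(2/y)\ .
\label{eq:modulus}
\end{equation}
At the lower edge we let $\sigma\to0$ in Eq.~\eqref{eq:glimit} and then $y\to0$. This proves Eq.~\eqref{eq:F} and completes statement~1.

At the upper edge, $w\Im\chi(2+wx+iwy)\to0$ for fixed $y$, because the spectrum concentrates at $-2$. Equations~\eqref{eq:modulus} and~\eqref{eq:outside} then give two facts which we will need later:
\begin{equation}
\sup_{|x|\le X}wA(2+wx)\to0\ ,\qquad \sup_{|E|\ge2}A(E)\le C/w\ .
\label{eq:edges}
\end{equation}

\section{Bound on the response inside the exciton band}
\label{sec:bound}

From now on $z=E=-2\cos p$ with $0<p<\pi$, and all constants are independent of $E$. We write $\cD=\E\eta_0|\phi_0|^2=\pi A(E)$. The idea is that $\phi_0$ can be large only if, on both sides of site $0$, the absorbers are either unusually weak or screened by an outlier.

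We first construct, for each even $n$, deterministic sets $S,S'\subset\{1,\dots,n\}$ of at least $n/16$ sites each, such that every solution of $H_0\psi=E\psi$ on $\mathbb Z$ satisfies
\begin{equation}
|\psi_0|\le2\pi(|\psi_j|+|\psi_k|)\qquad\text{for all }j\in S,\ k\in S'\ .
\label{eq:observe}
\end{equation}
Such solutions obey $\psi_0\sin(k-j)p=\psi_j\sin kp-\psi_k\sin jp$. Only the moduli of the sines matter, so we may assume that $p\le\pi/2$. Let $d=\min(n/2,\lfloor\pi/(2p)\rfloor)$ and $\delta=dp\le\pi/2$. Either $\delta=np/2$ or $\delta\ge\pi/4$. In both cases $|\sin lp|\le2\delta$ for $1\le l\le n$, and at most eight arcs of length $\delta/2$ cover the points $jp$ modulo $\pi$ with $1\le j\le n/2$. Let $S$ consist of the indices in the most populated arc, and let $S'=S+d$. Then $(k-j)p$ lies in $[\delta/2,3\delta/2]$ modulo $\pi$. Hence $|\sin(k-j)p|\ge\delta/\pi$, and Eq.~\eqref{eq:observe} follows.

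Let $\psi$ be the free solution which agrees with $\phi$ at sites $0$ and $1$. By variation of constants,
\[
\phi_k=\psi_k-\sum_{0<l<k}\frac{\sin(k-l)p}{\sin p}\,(1+i\eta_l\phi_l)\ ,
\]
where the ratio of sines is at most $n$ in modulus for $k\le n$. Define
\[
\tau_n=\min\Big(\max_{j\in S}\eta_j,\ \max_{k\in S'}\eta_k\Big)\ ,\qquad \Sigma_n=\sum_{l=1}^n\eta_l\ ,\qquad \rho_n=\max\big(n/\tau_n,\ n^3\Sigma_n\big)\ .
\]
Note that $\rho_n\ge n^2$, as $\Sigma_n\ge\tau_n$. Let $\cM$ be the largest average of $\eta_l|\phi_l|^2$ over intervals of the ring centred at $0$. We apply Eq.~\eqref{eq:observe} at the strongest absorbers in $S$ and $S'$, and use the Cauchy--Schwarz inequality for $\sum\eta_l|\phi_l|$. This gives
\begin{equation}
|\phi_0|\le C\Big(\sqrt{n\cM/\tau_n}+n^2+\sqrt{n^3\Sigma_n\cM}\Big)\le C\big(\sqrt{\cM\rho_n}+\rho_n\big)\ .
\label{eq:pointwise}
\end{equation}

Let $\rho^+$ be the minimum of $\rho_n$ over the powers of two with $2\le n\le1/(3\sigma)$, and let $\rho^-$ be its mirror image, built from the sites to the left of $0$. The variables $\rho^+$, $\rho^-$ and $1/\eta_0$ are independent. The final bound in Eq.~\eqref{eq:pointwise} holds with any of them in place of $\rho_n$, and hence also with
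\[
\rho=\min(\rho^+,\rho^-,1/\eta_0)\ .
\]

We now estimate the tail of $\rho^+$. Let $1/w\le t\le1/\sigma$ and $K=(\sigma t)^{-\alpha/(1-\alpha)}$, so that $1\le K\le1/h$. The event $\rho_n>t$ is the union of $W_n=\{n^3\Sigma_n>t\}$ and $V_n=\{\tau_n<n/t\}$. By Eq.~\eqref{eq:stable},
\[
\Prob(W_n)\le Cn^{1+3\alpha}(\sigma/t)^\alpha\ ,\qquad \Prob(V_n)\le2e^{-c(n/K)^{1-\alpha}}\ .
\]
Suppose that $\rho^+>t$. If $n$ is the first admissible length for which $W_n$ occurs, then either $n=2$ or $V_{n/2}$ occurs. If there is no such length, then $V_n$ occurs for the largest admissible $n$. There $n/K\ge h/(6\sigma)$, so this has probability smaller than any power of $\sigma$.

The event $W_n$ is increasing in the $\eta_l$, whereas $V_{n/2}$ is decreasing. By Harris' inequality for independent variables~\cite{harris}, $\Prob(W_n\cap V_{n/2})\le\Prob(W_n)\Prob(V_{n/2})$. Therefore
\begin{equation}
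\Prob(\rho^+>t)\le C(\sigma/t)^\alpha\sum_{n=2,4,8,\dots}n^{1+3\alpha}e^{-c(n/K)^{1-\alpha}}+o(\sigma^{2\alpha})\ .
\label{eq:dyadic}
\end{equation}
The sum is at most $CK^{1+3\alpha}$, which gives
\begin{equation}
\Prob(\rho^+>t)\le C\sigma^{2\alpha}(\sigma t)^{-\kappa}=C(wt)^{-\kappa}\ ,\qquad \kappa=\frac{2\alpha(1+\alpha)}{1-\alpha}\ .
\label{eq:oneside}
\end{equation}
For $t<1/w$ this bound is trivial. By independence,
\begin{equation}
\Prob(\rho>t)\le C\sigma^{4\alpha}\times\begin{cases}(\sigma t)^{-2\kappa}\ ,&t\le1/\sigma\ ,\\ e^{-c(\sigma t)^\alpha}\ ,&t>1/\sigma\ .\end{cases}
\label{eq:tail}
\end{equation}
In particular, $\Prob(\rho>t)\le C(wt)^{-2\kappa}$ for all $t>0$. The condition $2\kappa>1$ is equivalent to $4\alpha^2+5\alpha-1>0$, that is, to $\alpha>\alpha_c$.

It remains to average Eq.~\eqref{eq:pointwise}. For a random variable $Z\ge0$ put $\|Z\|_*=\int_0^\infty\Prob(Z>s)^{1/2}ds$. Markov-type bounds give $\E Z^2\le2\|Z\|_*^2$ and $\|Z\|_*\le2(\E Z^4)^{1/4}$. The Hardy--Littlewood maximal inequality on the ring, averaged over the disorder, gives $\Prob(\cM>s)\le C\cD/s$. Hence, for every event $B$,
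\[
\E[\sqrt\cM;B]\le\int_0^\infty\min\big(\Prob(B),C\cD/s^2\big)\,ds\le C\sqrt{\cD\,\Prob(B)}\ .
\]
Integrating over the level sets of $Z$, we obtain
\begin{equation}
\E\big[Z\sqrt\cM\big]\le C\sqrt\cD\,\|Z\|_*\ .
\label{eq:maximal}
\end{equation}
Let $Q=\|\sqrt\rho\|_*^2$. Equations~\eqref{eq:pointwise} and~\eqref{eq:maximal} give $\cD\le\E|\phi_0|\le C(\sqrt{\cD Q}+Q)$. As $\cD$ is finite, it follows that
\begin{equation}
\cD\le CQ\ ,\qquad \E[|\phi_0|;B]\le C\sqrt Q\,\|1_B\sqrt\rho\|_*\quad\text{for every event }B\ .
\label{eq:main}
\end{equation}
Finally, integration of Eq.~\eqref{eq:tail} shows that
\begin{equation}
Q\le C/w\quad\text{for }\alpha>\alpha_c\ ,\qquad Q\le C\sigma^{4\alpha-1}\quad\text{for }\alpha<\alpha_c\ .
\label{eq:Q}
\end{equation}

\section{HWHM scaling above the critical index}
\label{sec:above}

For $\alpha>\alpha_c$, the last two equations show that no peak is taller than $C/w$. We now show that the peaks far from the lower band edge are much lower than that.

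Let $\Omega=E+2\in[w,4)$ and $r=\lceil\Omega^{-1/2}\rceil$, and mark the sites with $\eta_n>\sqrt\Omega$. Take the indicator of the sites farther than $2r$ from every marked site. Convolve it twice with the uniform distribution on $\{-r,\dots,r\}$, and call the result $\theta$. Then $0\le\theta\le1$, $\theta$ vanishes at the marked sites, and $|\Delta\theta|\le4/(2r+1)^2\le\Omega$.

Let $B$ be the event that a marked site lies within the distance $4r+1$ of $0$. Outside $B$ we have $\theta_0=1$ and $(\Delta\theta)_0=0$. By Eq.~\eqref{eq:stable},
\[
\Prob(B)\le Cr\sigma^\alpha\Omega^{-\alpha/2}\le C(w/\Omega)^\beta\ .
\]
We multiply the equation $(-\Delta-\Omega-i\eta)\phi=\one$ by $\theta$ and average. Translation invariance allows us to move $\Delta$ onto $\theta$, so
\[
\Omega\,\E[\theta_0\phi_0]=-\E\theta_0-\E[\phi_0(\Delta\theta)_0]-i\,\E[\eta_0\theta_0\phi_0]\ .
\]
Adding the contribution of $(1-\theta_0)\phi_0$ and using the Cauchy--Schwarz inequality, we find
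\[
|\chi(E)|\le\frac1\Omega+2\,\E[|\phi_0|;B]+\frac{\sqrt\cD}\Omega\,\E\big[\eta_0;\,\eta_0\le\sqrt\Omega\big]^{1/2}\ .
\]
The last expectation is at most $Cw^\beta\Omega^{1-\beta}$. For the middle term we use Eq.~\eqref{eq:main}. Because $2\kappa>1$,
\[
\|1_B\sqrt\rho\|_*\le\int_0^\infty\min\big(\Prob(B)^{1/2},\,C(ws^2)^{-\kappa}\big)\,ds\le Cw^{-1/2}\,\Prob(B)^{\frac12-\frac1{4\kappa}}\ .
\]
Altogether, with some $c>0$,
\begin{equation}
wA(E)\le C\Big(\frac w{E+2}\Big)^c\qquad\text{for }-2+w\le E<2\ .
\label{eq:wing}
\end{equation}

Equations~\eqref{eq:outside}, \eqref{eq:edges} and~\eqref{eq:wing} show that $\limsup_{\sigma\to0}\sup_{|x|>X}wA(-2+wx)$ tends to zero as $X\to\infty$. Together with statement~1, this proves uniform convergence to $F$ on the real line. The half-maximum sets, in the variable $x$, therefore stay in a fixed bounded interval. The set where $F=\frac12\max F$ has measure zero, because $F$ is analytic and non-constant on each open half-line. Hence the lengths of the half-maximum sets converge, which proves statement~2.

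\section{Segment peaks and HWHM scaling below the critical index}
\label{sec:below}

Let $\alpha<\alpha_c$. By Eqs.~\eqref{eq:ratio} and~\eqref{eq:edges}, $A(E)=o(\sigma^{4\alpha-1})$ uniformly for $|E|\ge2$. We can thus keep $|E|<2$.

We first show that only short segments matter. Fix a large integer $R$, and call a site a wall if $\eta_n>1/(R^5\sigma)$. For $a,b\ge1$ let $\cG_{ab}$ be the event that the nearest walls to the left and right of $0$ are at $-a$ and $b$. Let $\cG$ be the union of these disjoint events over $a+b\le2R$. Outside $\cG$, at least one side of $0$ has no wall within the distance $R$.

Take $t=s/\sigma$ with fixed $s\in(0,1]$, and let $R\ge1/s$. If there is no wall in $\{1,\dots,R\}$, then $n^3\Sigma_n\le1/(R\sigma)\le t$ for all $n\le R$. Only the terms with $n>R$ then remain in Eq.~\eqref{eq:dyadic}, and $K$ depends only on $s$. Applying Eq.~\eqref{eq:oneside} to the other side, we obtain
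\[
\lim_{R\to\infty}\ \limsup_{\sigma\to0}\ \sup_E\ \sigma^{-4\alpha}\,\Prob(\rho>s/\sigma,\ \cG^c)=0\ .
\]
By monotonicity this holds for every $s>0$. Since $2\kappa<1$, Eq.~\eqref{eq:tail} supplies an integrable majorant for the integral defining $\sigma^{1/2-2\alpha}\|1_{\cG^c}\sqrt\rho\|_*$, after rescaling its variable by $\sqrt\sigma$. Equations~\eqref{eq:main} and~\eqref{eq:Q} therefore give
\begin{equation}
\lim_{R\to\infty}\ \limsup_{\sigma\to0}\ \sup_E\ \sigma^{1-4\alpha}\,\E[|\phi_0|;\cG^c]=0\ .
\label{eq:short}
\end{equation}

Next we decouple the segment from the rest of the ring, at fixed $R$. On $\cG_{ab}$, let $G$ be the inverse of the restriction of $H_0-E-i\eta$ to $\{-a,\dots,b\}$. Then
\begin{equation}
\phi_0=\sum_{l=-a}^bG_{0l}+G_{0b}\,\phi_{b+1}+G_{0,-a}\,\phi_{-a-1}\ .
\label{eq:decouple}
\end{equation}
The identity $\sum_l\eta_l|G_{0l}|^2=\Im G_{00}$ gives first $|G_{00}|\le1/\eta_0$ and then
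\begin{equation}
|G_{0l}|\le(\eta_0\eta_l)^{-1/2}\ .
\label{eq:G}
\end{equation}
In particular, $|G_{0b}|\le R^{5/2}\xi_0^{-1/2}$.

We bound $\phi_{b+1}$ by Eq.~\eqref{eq:pointwise} centred at $b+1$, using the minimum $\rho'$ of $1/\eta_{b+1}$ and the corresponding $\rho^+$. The variables $\rho'$ and $\xi_0$ and the event $\cG_{ab}$ are independent, and $\Prob(\cG_{ab})\le C_R\sigma^{4\alpha}$. By Eq.~\eqref{eq:oneside}, $\sigma\rho'\to0$ in probability, uniformly in $E$. As $\sigma\rho'\le1/\xi_{b+1}$, all its moments tend to zero too. Equation~\eqref{eq:maximal} now gives
\[
\E\big[|G_{0b}\phi_{b+1}|;\cG_{ab}\big]\le C_R\Big(\sqrt\cD\,\sigma^{2\alpha}\big\|\sqrt{\rho'/\xi_0}\big\|_*+\sigma^{4\alpha}\,\E\big[\rho'\xi_0^{-1/2}\big]\Big)=o(\sigma^{4\alpha-1})\ .
\]
The last term of Eq.~\eqref{eq:decouple} is negligible for the same reason.

To evaluate the remaining sum, write the wall strengths as $1/(\sigma y)$ and $1/(\sigma y')$, with $0<y,y'<R^5$. The law of $y$ on this interval, divided by $\sigma^{2\alpha}$, converges weakly to
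\[
\nu(dy)=\frac{\alpha y^{\alpha-1}}{\Gamma(1-\alpha)}\,dy\ .
\]
Put $M=a+b$, and relabel the interior sites as $1,\dots,M-1$. Eliminating a wall adds $1/(E+i/(\sigma y))=-i\sigma y+O(\sigma^2)$ to the diagonal element of its interior neighbour. The interior block of $G$ is thus the inverse of
\[
H_0^{(M)}-E-i\sigma\big(\operatorname{diag}\xi+y\,\Pi_1+y'\,\Pi_{M-1}\big)+O(\sigma^2)\ ,
\]
where $H_0^{(M)}$ is the clean open chain of $M-1$ sites and $\Pi_j$ projects on site $j$. This chain has the simple eigenvalues $-2\cos(\pi l/M)$, with the eigenstates $\psi_j=\sqrt{2/M}\sin(\pi lj/M)$. Their oscillator strengths are $\mu^2=(\sum_j\psi_j)^2=(2/M)\cot^2(\pi l/2M)$ for odd $l$, and zero for even $l$.

Consider any sequence $\sigma\to0$ with energies $E=E_\sigma$. After passing to a subsequence, one of two cases holds:
\begin{enumerate}
\item[(a)] $(E_\sigma+2\cos p_0)/\sigma\to u\in\mathbb R$ for some $p_0=\pi k/m$, with $0<k<m$ coprime;
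\item[(b)] $|E_\sigma+2\cos p_0|/\sigma\to\infty$ for every such $p_0$.
\end{enumerate}
In case (b), $\sigma G\to0$ for every $M$. In case (a) the same is true unless $M=qm$ for an integer $q$. For these segments, first-order perturbation theory for the mode $l=qk$ gives, on the interior sites,
\[
\sigma G_{jj'}\to\frac{\psi_j\psi_{j'}}{-u-i\lambda}\ ,\qquad \lambda=\sum_j\xi_j\psi_j^2+\psi_1^2(y+y')\ .
\]
These limits are uniform in $y$ and $y'$ for fixed $\xi$. The wall entries of $\sigma G_{0l}$ tend to zero by Eq.~\eqref{eq:G}. The same equation provides an integrable majorant, so the limits can be averaged.

Summing over the position of the origin in the segment produces the factor $\mu^2$. The contribution of the length $M=qm$ to $\lim\pi\sigma^{1-4\alpha}A(E_\sigma)$ is therefore
\begin{equation}
\mu^2\iint\E\,\frac\lambda{u^2+\lambda^2}\ \nu(dy)\,\nu(dy')\ .
\label{eq:mixture}
\end{equation}
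These contributions are non-negative. By Eq.~\eqref{eq:short} and monotone convergence, we can let $R\to\infty$. This removes the restrictions on $q$, $y$ and $y'$. In case (b) the limit of $\sigma^{1-4\alpha}A(E_\sigma)$ is zero.

To evaluate Eq.~\eqref{eq:mixture}, we use
\[
\frac\lambda{u^2+\lambda^2}=\int_0^\infty\cos(ut)\,e^{-\lambda t}dt\ ,\qquad \int_0^\infty e^{-ty}\,\nu(dy)=\frac{\Gamma(1+\alpha)}{\Gamma(1-\alpha)}\,t^{-\alpha}\ .
\]
The result is
\[
\mu^2\,\frac{\Gamma(1+\alpha)^2}{\Gamma(1-\alpha)^2}\int_0^\infty\cos(ut)\,(t\psi_1^2)^{-2\alpha}\exp\Big(-t^\alpha\sum_j|\psi_j|^{2\alpha}\Big)\,dt\ .
\]
Put $s_m=\sum_{j=1}^{m-1}\sin^{2\alpha}(\pi j/m)$, so that $\sum_j|\psi_j|^{2\alpha}=(2/M)^\alpha qs_m$. We rescale $t$ by $M/(2s_m^{1/\alpha})$ and sum over $q$. For even $k$ the limit is zero. For odd $k$ only odd $q$ contribute, and
\begin{equation}
\sigma^{1-4\alpha}A(E_\sigma)\ \to\ r_{km}\,P\Big(\frac{mu}{2s_m^{1/\alpha}}\Big)\ ,\qquad r_{km}=\frac{\cot^2(p_0/2)}{\sin^{4\alpha}p_0}\,s_m^{2-1/\alpha}\ .
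\label{eq:peaks}
\end{equation}
The $q$th term of the series~\eqref{eq:P} is bounded by $Cq^{2-1/\alpha}$, so the series converges uniformly. By Eq.~\eqref{eq:mixture}, $P$ is a positive mixture of centred Lorentzians. It is therefore even and strictly decreasing to zero in $|u|$, and $u_\alpha$ is well defined.

All segment peaks thus have the same shape, up to their heights and widths. For $m=2$ we have $s_2=r_{12}=1$, and Eq.~\eqref{eq:peaks} proves Eq.~\eqref{eq:P}.

It remains to check that $r_{km}<1/2$ for all $m\ge3$. The geometric mean of the numbers $\sin(\pi j/m)$, $0<j<m$, equals $\bar s=\frac12m^{1/(m-1)}$. Hence $s_m\ge(m-1)\bar s^{\,2\alpha}$. The condition $\alpha<\alpha_c$ means that $2-1/\alpha<-3-4\alpha$, and therefore
\[
r_{km}\le\frac{\cot^2(\pi/2m)}{\bar s^{\,2}(m-1)^3}\left(\frac{\bar s}{(m-1)\sin(\pi/m)}\right)^{4\alpha}\ .
\]
The bracket is smaller than $1$, since $\bar s\le1$ and $\sin(\pi/m)\ge2/m$. The factor in front equals $1/2$ for $m=3$, and it is below $0.35$ for $m=4$ and below $0.27$ for $m=5$. For $m\ge6$ it is at most $16m^2/(\pi^2(m-1)^3)<0.47$.

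Applying the alternatives (a) and (b) to the position of the maximum, we see that $\sigma^{1-4\alpha}\max A\to P(0)$. Now suppose that $A(E_\sigma)\ge\frac12\max A$ along some sequence. Case (b) is impossible, and so is case (a) with $m\ge3$. Only $m=2$ with $|u|\le u_\alpha$ remains. Conversely, Eq.~\eqref{eq:P} shows that for each $u'<u_\alpha$ the half-maximum set eventually contains $[-\sigma u',\sigma u']$. This proves statement~3.

In summary, the universality advocated in Refs.~\cite{comment,response} holds for the J band at every $\alpha<1$. It holds for the HWHM of the full spectrum above $\alpha_c$, which includes the disputed values $\alpha=0.4$ and $0.5$. Below $\alpha_c$, the segmentation described in Ref.~\cite{prl10} changes the HWHM exponent from $2\alpha/(1+\alpha)$ to $1$, however weak the disorder. The peak responsible carries only $O(\sigma^{4\alpha})$ of the oscillator strength, so it dominates in height but not in area. Our arguments do not decide the HWHM at $\alpha=\alpha_c$ itself, and they do not address the deviations at moderate $\sigma$ reported in Ref.~\cite{reply}.

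{\small
\begin{thebibliography}{99}
\bibitem{prl10} A.~Eisfeld, S.~M.~Vlaming, V.~A.~Malyshev and J.~Knoester, Phys. Rev. Lett. \textbf{105}, 137402 (2010).
\bibitem{comment} A.~Werpachowska and A.~Olaya-Castro, Phys. Rev. Lett. \textbf{109}, 259701 (2012).
\bibitem{response} A.~Werpachowska, arXiv:1606.01820.
\bibitem{reply} A.~Eisfeld, S.~M.~Vlaming, S.~M\"obius, V.~A.~Malyshev and J.~Knoester, arXiv:1211.5357.
\bibitem{moebius} S.~M\"obius, S.~M.~Vlaming, V.~A.~Malyshev, J.~Knoester and A.~Eisfeld, arXiv:1404.4475.
\bibitem{halperin} B.~I.~Halperin, Phys. Rev. \textbf{139}, A104 (1965).
\bibitem{lloyd} P.~Lloyd, J. Phys. C \textbf{2}, 1717 (1969).
\bibitem{texier} T.~Bienaim\'e and C.~Texier, J. Phys. A \textbf{41}, 475001 (2008).
\bibitem{disertori} M.~Disertori, L.~Fresta and L.~Schonlau, arXiv:2611.30529.
\bibitem{kesten} H.~Kesten and F.~Spitzer, Z. Wahrsch. Verw. Gebiete \textbf{50}, 5 (1979).
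\bibitem{domb} C.~Domb, A.~A.~Maradudin, E.~W.~Montroll and G.~H.~Weiss, Phys. Rev. \textbf{115}, 24 (1959).
\bibitem{feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. (Wiley, 1971), Sec.~XIII.6.
\bibitem{stone} C.~Stone, Illinois J. Math. \textbf{7}, 638 (1963).
\bibitem{barlow} M.~T.~Barlow and M.~Yor, J. Funct. Anal. \textbf{49}, 198 (1982).
\bibitem{combes} J.~M.~Combes and L.~Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{harris} T.~E.~Harris, Proc. Cambridge Philos. Soc. \textbf{56}, 13 (1960).
\end{thebibliography}
}

\end{document}
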